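\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\crn}{\mathrm{cr}}

\title{Crossing Number of 3-Plane and 4-Plane Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing is $k$-plane if no edge has more than $k$ crossings. Goetze, Hoffmann, Rutter, and Ueckerdt proved that a non-homotopic $3$-plane drawing on $n$ vertices has at most $5.5(n-2)$ crossings, provided that adjacent edges do not cross. We remove this proviso and settle the next case: every non-homotopic $4$-plane drawing has at most $8(n-2)$ crossings, which is tight up to an additive constant. Our method also bounds crossing numbers from below. We show that the largest crossing number of a simple $3$-planar graph is $5.5n-O(1)$, and that every simple graph with $m$ edges has crossing number at least $\frac{25}{6}m-\frac{35}{2}(n-2)$, as conjectured by Pach, Radoi\v{c}i\'c, Tardos, and T\'oth. This raises the constant in the Crossing Lemma from $1/27.3$ to $1/27.2$.
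\end{abstract}

\section{Introduction}

How many crossings can a drawing on $n$ vertices have if each single edge has only few? A drawing with at most $k$ crossings per edge is \emph{$k$-plane}, and a graph that has such a drawing is \emph{$k$-planar}. For small $k$, the corresponding question about the number $m$ of edges is well understood. We have $m\le5(n-2)$ for $k=2$~\cite{PT}, $m\le 5.5(n-2)$ for $k=3$~\cite{PRTT}, and $m\le 6(n-2)$ for $k=4$~\cite{Ack,Bun}, each tight up to an additive constant. Since a $k$-plane drawing has at most $km/2$ crossings, these results also bound the number of crossings. But the densest drawings have many uncrossed edges, so this estimate is wasteful.

Bekos et al.~\cite{Bekos} bounded the \emph{crossing number} $\crn(G)$, the least number of crossings in any drawing of $G$, by $\frac{10}{3}n$ for $2$-planar graphs and by $6.6n$ for $3$-planar graphs. Goetze, Hoffmann, Rutter, and Ueckerdt~\cite{GHRU} then obtained the tight bound of $5.5(n-2)$ crossings for non-homotopic $3$-plane drawings in which adjacent edges do not cross. They asked whether the crossing number of a $3$-planar \emph{graph} can be this large. For $k=4$ we know of no published bound below $km/2\le12(n-2)$.

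In the other direction, B\"ungener and Kaufmann~\cite{BK} proved $\crn(G)\ge\frac{37}{9}m-\frac{155}{9}(n-2)$. This yields $3$-planar graphs with crossing number about $5.39n$, which leaves a linear gap to the upper bound.

\paragraph{Results.}
We determine the maximum number of crossings for $k=4$ up to an additive constant, and we extend the bound for $k=3$ to all non-homotopic drawings.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-homotopic drawing on $n\ge3$ vertices, in which adjacent edges may cross and two edges may cross several times.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $3$-plane, then it has at most $5.5(n-2)$ crossings.
\item[(b)] If $\Gamma$ is $4$-plane, then it has at most $8(n-2)$ crossings.
\end{enumerate}
For every $n\ge 8$ divisible by four, some non-homotopic $4$-plane drawing on $n$ vertices has $8n-32$ crossings.
\end{theorem}

The same tools, with different weights, give lower bounds. The first of the following two was conjectured in~\cite[Section~5]{PRTT}.

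\begin{theorem}\label{thm:lower}
Every simple graph $G$ with $n\ge3$ vertices and $m$ edges satisfies
\[
\crn(G)\ge \tfrac{25}{6}m-\tfrac{35}{2}(n-2).
\]
If $G$ has no subgraph $K_6$, then $\crn(G)\ge \frac{13}{3}m-\frac{55}{3}(n-2)$.
\end{theorem}

Like~\cite{GHRU}, we start from the Density Formula~\cite{Density} and follow \emph{trails} of quadrilateral cells. In place of a linear program we use discharging. The underlying cell weights, and the idea of sending charge through quadrilaterals to triangular cells, go back to Ackerman and Tardos~\cite{AT}; see also~\cite{Ack,BK}. The main new step for $k=4$ is to place the deficit on segments between two triangular cells at a vertex, and to cover it along the edge that crosses there.

We derive two consequences. The first answers the question of~\cite{GHRU} up to an additive constant, and its proof shows that both inequalities of Theorem~\ref{thm:lower} are attained.

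\begin{corollary}\label{cor:cr}
Let $M_k(n)$ be the largest crossing number of a simple $k$-planar graph on $n$ vertices. For even $n\ge24$,
\[
5.5n-50\le M_3(n)\le 5.5n-11\qquad\text{and}\qquad 7.5n-90\le M_4(n)\le 8n-16 .
\]
\end{corollary}

The second improves the constant $1/27.3$ of B\"ungener, Franz, Kaufmann, and Pfister~\cite{BFKP} in the Crossing Lemma.

\begin{corollary}\label{cor:lemma}
Every simple graph $G$ with $m\ge 7.375n$ satisfies $\crn(G)\ge\frac{128}{3481}\frac{m^3}{n^2}>\frac{1}{27.2}\frac{m^3}{n^2}$.
\end{corollary}

\section{Preliminaries}

Graphs have no loops, but may have parallel edges unless they are called simple. They are drawn on the sphere, with edges as Jordan arcs that pass through no vertex. In particular, no edge crosses itself. Two edges meet finitely often, in common endpoints or proper crossings, and each crossing involves only two edges. A \emph{lens} is a disk bounded by two parts of edges. As in~\cite{GHRU}, a drawing is \emph{non-homotopic} if each lens has a vertex or a crossing in its interior. All drawings below have this property. We write $E$ and $X$ for the sets of edges and crossings, and $x(e)$ for the number of crossings on an edge $e$.

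\paragraph{Segments and Rays.}
The crossings cut the edges into \emph{segments}. A segment is \emph{inner} if it joins two crossings, and \emph{outer} if it joins a crossing to a vertex. The first and the last crossing of an edge are \emph{extreme} on it. From each crossing, four \emph{rays} lead along the two edges to their endpoints. The \emph{length} of a ray is the number of further crossings on it. The \emph{overhang} of an inner segment $s$ at one of its endpoints is the length of the ray that prolongs $s$ there. If $s$ lies on $e$, then its two overhangs sum to $x(e)-2$.

\paragraph{Cells.}
The \emph{cells} are the components of the complement of the drawing. Incidences are always counted with multiplicity, and cells or edges with different names need not be distinct. Let $v(c)$ and $t(c)$ count the incidences of a cell $c$ with non-isolated vertices and with inner segments, respectively. The \emph{size} $\|c\|$ is $v(c)$ plus the number of all segment incidences. Let $b(c)$ be the number of boundary components, including isolated vertices, and put
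\[
\kappa(c)=\|c\|-4\,(2-b(c)).
\]
We need the following form of the Density Formula; compare~\cite{AT,BFKP,Density}.

\begin{lemma}\label{lem:density}
$\sum_c\kappa(c)=4(n-2)$ and $\sum_c v(c)=2|E|$.
\end{lemma}
\begin{proof}
The second sum is the sum of the degrees. There are $|E|+2|X|$ segments, so $\sum_c\|c\|=4|E|+4|X|$. Euler's formula gives $\sum_c(2-b(c))=2-(n+|X|)+(|E|+2|X|)$.
\end{proof}

A cell is \emph{open} if $b(c)\ge2$ or $v(c)\ge2$. As there are no empty lenses and no self-crossings, every other cell is of one of two kinds.
\begin{itemize}
\item If $v(c)=0$, then $t(c)\ge3$ and $\kappa(c)=t(c)-4$. We call $c$ a \emph{triangle} if $t(c)=3$, a \emph{square} if $t(c)=4$, and a \emph{polygon} if $t(c)\ge5$. A polygon with $t(c)=5$ is a \emph{pentagon}.
\item If $v(c)=1$, then $t(c)\ge1$ and $\kappa(c)=t(c)-1$. We call $c$ a \emph{sector}. It is a \emph{tip} if $t(c)=1$ and a \emph{kite} if $t(c)=2$. The inner segment of a tip is its \emph{base}.
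\end{itemize}
Open cells and sectors other than tips are \emph{rich}. An outer segment is \emph{bad} if both of its cells are tips, and \emph{free} if neither is.

\paragraph{Sides and Trails.}
A \emph{side} of a cell $c$ is an incidence of $c$ with an inner segment $s$. The other incidence of $s$ belongs to the cell \emph{behind} this side; for a tip we just say ``behind the tip''. At each endpoint of $s$, the boundary of $c$ turns onto a ray. The unordered pair of the lengths of these two rays is the \emph{type} of the side. Its \emph{back type} is the type of the other incidence of $s$. Thus the back type of a side $s$ of a polygon consists of the overhangs of its two neighbors at $s$. The sides of a sector other than the first and the last are its \emph{middle} sides. They are exactly its sides whose type has no zero.

Leave a non-square cell through a side, and pass through squares, always to the opposite side, until another non-square side is reached. This is a \emph{trail}~\cite{GHRU}. The side reached is the \emph{far side}, and the number of squares is the \emph{length} of the trail. A trail runs between two \emph{bounding edges}. If it has length $\ell$ and starts with back type $(p,q)$, then its far side has type $(p-\ell,q-\ell)$. Each side of a non-square cell is an end of exactly one trail.

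\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item[(a)] A cell with a side of type $(0,0)$ is a tip or open. A cell with a side of type $(0,q)$, $q\ge1$, is rich.
\item[(b)] If two outer segments are consecutive around a crossing, then the cell between them is open.
\item[(c)] At most one end of a trail is a tip or a triangle. In particular, no tip or triangle lies behind a tip or triangle, and no square has tips behind two opposite sides.
\end{enumerate}
\end{observation}
\begin{proof}
A ray of length $0$ is an outer segment, which gives (a). A non-open cell in (b) would be an empty lens. If (c) failed, the bounding edges would meet at both ends of the trail, and the trail would fill a lens without a vertex or crossing inside.
\end{proof}

Let a kite have the boundary segments $a,s,s',a'$ in this order, where $a$ and $a'$ are outer. If $s$ has type $(0,1)$, then $s'$ has overhang $0$ at $a'$, so the other cell at $a'$ is open. We then call $a'$ the \emph{partner} of $s$. A partner is free, it is the partner of only one side, and its crossing is extreme on both edges.

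The six rays that prolong the sides of a triangle are its \emph{legs}. We number them $\rho_1,\dots,\rho_6$ cyclically, with lengths $r_1,\dots,r_6$, so that the back types of the three sides are $(r_1,r_2)$, $(r_3,r_4)$, and $(r_5,r_6)$. Then $\rho_6$ and $\rho_1$ start at the same crossing. Since $\rho_i$ and $\rho_{i+3}$ lie on one edge, $r_i+r_{i+3}\le k-2$ in a $k$-plane drawing. Any leg can be chosen as $\rho_1$.

\section{Counting Crossings via the Density Formula}

For the upper bounds in Theorem~\ref{thm:main} we delete all uncrossed edges, which keeps the drawing non-homotopic. Then $\|c\|=t(c)+3v(c)$, so every open cell has $\kappa(c)\ge t(c)+v(c)$. We give charges to cells and edges as follows; the totals come from Lemma~\ref{lem:density}.
\[
\begin{array}{l|c|c}
 & k=3 & k=4\\\hline
\text{cell } c & 11\kappa(c)-6v(c) & 4\kappa(c)-2v(c)\\
\text{edge } e & 12-4x(e) & 4-x(e)\\
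\text{total} & 44(n-2)-8|X| & 16(n-2)-2|X|\\\hline
\text{triangle, square, polygon} & 11t-44 & 4t-16\\
\text{sector} & 11t-17 & 4t-6\\
\text{open cell} & \ge 11t+5v & \ge 4t+2v
\end{array}
\]
In both cases it suffices to move the charge so that nothing remains negative. We do this now for $k=3$, and in Section~\ref{sec:four} for $k=4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Each open cell puts $11$ on each of its sides and $5/2$ on each of its $2v$ outer segments. Such a segment passes this amount on to its other cell if that is a tip, or to the side whose partner it is. Each rich sector spreads its charge evenly over its sides. Now every side of a rich cell holds at least $5$, except for kite sides of type $(0,2)$.

A triangle needs $11$. If one of its sides has back type $(0,0)$, then the cell behind it is open and pays. Otherwise $r_i+r_{i+3}\le1$ forces all three back types to be $(0,1)$, and the triangle collects $15$.

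The base of a tip has at least one overhang $0$. By Observation~\ref{obs}(b), the tip still needs at most $7/2$, and at most $1$ if both overhangs are $0$. It takes this from the far side of its trail, unless that is a kite side of type $(0,2)$. In that case the trail has length $0$ and a bounding edge is crossed only once. This edge has charge $8$ and borders at most two tips, so it pays instead.

A polygon thus pays at most $7/2$ per side, which it can afford if $t\ge6$. A pentagon has charge $11$ and can afford three tips. So let a pentagon have sides $s_0,\dots,s_4$ in cyclic order, and let the trails of $s_1,\dots,s_4$ end in tips. Call a side whose trail ends in a tip \emph{low} or \emph{high} according as its back type is $(0,0)$ or $(1,1)$. The two neighbors of a side cannot both be high, so any two high sides are consecutive.

If three consecutive sides are low, then the edge of the middle one has only two crossings and gives its charge $4$ to the pentagon. (The other cell at its inner segment is a tip.) The pentagon pays at most $1+4\cdot\frac72=11+4$. Otherwise $s_0$ does not lead to a tip, and $s_2$ or $s_3$ is high. Then $s_0$ has back type $(0,0)$ or $(0,1)$, so a rich cell lies behind it and holds an unused $5$ there. The pentagon takes it and pays at most $14\le 11+5$.
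\end{proof}

\paragraph{A Construction with $8n-32$ Crossings.}
On the cylinder $(\mathbb R/4\mathbb Z)\times\mathbb R$, take the vertices $(i,j)$ with $i\in\mathbb Z_4$ and $1\le j\le n/4$. Fill the band between each two consecutive rings $j$ and $j+1$ as follows. Join each $(i,j)$ to $(i-1,j+1)$ and to $(i+2,j+1)$ by straight edges with horizontal displacements $-1$ and $2$. Each of these eight edges crosses exactly two others. Next, for each of the eight vertices $w$ of the band, join the two ring neighbors of $w$ by an arc that runs inside the band, close to the ring and past $w$. It crosses the two straight edges at $w$ and the two neighboring arcs.

All $16$ edges of a band have four crossings, so there are $32(n/4-1)=8n-32$ crossings in total. Adjacent edges do not cross, no two edges cross twice, and any two parallel edges separate two vertices. Hence the drawing is non-homotopic.

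\section{Relating Cells, Segments, and Trails in 4-Plane Drawings}\label{sec:four}

We now prove Theorem~\ref{thm:main}(b). We first build up reserves, then pay all deficits, and finally check that the polygons can afford their share.

\subsection{Reserves}

Each tip takes $1$ from each of its outer segments, and each rich cell gives $1$ to each of its outer segments. Now tips have charge $0$, bad segments have $-2$, free segments have $2$, and the other outer segments have $0$.

An open cell puts $4$ on each side, and a rich sector puts $4$ on each of its $t-2$ middle sides. A kite side of type $(0,1)$ takes the charge $2$ of its partner. A side of type $(0,1)$ in a larger sector takes $2$ from the neighboring middle side, which has overhang $0$ at its other endpoint. We obtain these reserves:
\begin{itemize}
\item every side of an open cell holds $4$;
\item every side of type $(0,1)$ holds at least $2$;
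\item every middle side holds at least $2$ for each of its positive overhangs;
\item every free segment that is not a partner holds $2$.
\end{itemize}
Only triangles ($-4$) and bad segments ($-2$) are negative.

Let $a$ be an outer segment of a tip $T$. Suppose that the edge of $a$ has at least two crossings, that the base of $T$ has positive overhang at $a$, and that the cell behind $T$ is rich. Then $a$ can \emph{draw} $2$ through $T$, as follows. If the side behind $T$ is a middle side or belongs to an open cell, we use its reserve. This suffices even if both outer segments of $T$ draw. Otherwise the type of that side contains a zero, so the other outer segment of $T$ lies on an edge with a single crossing $z$. This edge has charge $3$ and pays. It pays only once: on the edge that crosses it, at most one crossing next to $z$ is non-extreme, and each segment is the base of at most one tip.

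\subsection{Triangles and Bad Segments}

Each triangle uses the first of the following rules that applies.
\begin{description}
\item[(T1)] \emph{Some side has back type $(0,0)$.} The cell behind it is open and pays $4$.

\item[(T2)] \emph{At least two legs have length $0$.} Each of them, say $\rho_1$, provides $2$. If $r_2=1$, we use the side of type $(0,1)$ behind the triangle. If $r_2=2$, then $r_5=0$, and so $r_6\ge1$. Hence $\rho_1$ is not a partner, and it pays if it is free. Otherwise the cell between $\rho_6$ and $\rho_1$ is a tip. Behind this tip lies the rich cell between $\rho_5$ and $\rho_6$, and $\rho_1$ draws $2$ through the tip.

\item[(T3)] \emph{Only $\rho_1$ has length $0$.} Then $r_2=r_3=r_5=r_6=1$. The side of type $(0,1)$ pays $2$. Another $2$ comes from $\rho_1$ if it is free. Otherwise the cell between $\rho_6$ and $\rho_1$ is a tip, and we take $2$ from the far side of the trail between $\rho_5$ and $\rho_6$.

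\item[(T4)] \emph{All legs have length $1$.} We take $2$ from the far side of each of the three trails.
\end{description}
The last trail in (T3) and the trails in (T4) start with back type $(1,1)$ at an edge with at least three crossings. So the far side belongs to an open cell, or is a middle side with a positive overhang, or belongs to a polygon directly behind the triangle. In the last case the polygon makes a \emph{triangle payment} at that side. By Observation~\ref{obs}(c), an outer segment is a leg of at most one triangle, and a leg is never bad.

Now let $a$ be a bad segment. Let $f$ be its edge, and let $e$ be the edge that contains the bases of its two tips, so $x(e)\in\{3,4\}$. Let $D$ and $D'$ be the cells behind the tips. Neither is a tip or a triangle. Again we use the first rule that applies.
\begin{description}
\item[(B1)] \emph{$x(f)=1$.} The other outer segment of $f$ is free, and it is neither a partner nor a leg. It pays $2$.

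\item[(B2)] \emph{$D$ or $D'$ is rich.} Then $a$ draws $2$ through the corresponding tip.

\item[(B3)] \emph{$D$ or $D'$ is a polygon.} If $x(e)=3$, then $e$ pays $1$; no second bad segment ends at a crossing with $e$ in this role. The polygons among $D,D'$ share the rest equally. We book such a \emph{direct payment} on the side of the polygon that lies between $D$ and $D'$, on $f$.

\item[(B4)] \emph{$D$ and $D'$ are squares.} Consider the trail through $D$ and $D'$, which has $e$ as a bounding edge. By Observation~\ref{obs}(c), it serves only one bad segment if its length is $2$, and at most two if its length is $3$.

If the length is $3$, both ends have type $(0,0)$, so one is open and pays. If the length is $2$, the ends have types $(p,q)$ and $(p',q')$ with $p+p'\le1$ and $q+q'\le1$. If one end is open or has type $(0,1)$, it pays $2$. Otherwise one end is a tip, and the other is a side $s$ of type $(1,1)$ in a sector or a polygon. In a sector, the reserve of $s$ pays, unless the edge of $s$ has only two crossings, in which case that edge pays. A polygon makes a \emph{remote payment} of $2$ at $s$.
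\end{description}
No reserve is overdrawn. Indeed, a side of a rich cell is used only through its trail: by a tip at distance $0$, by a triangle if the length is at most $1$, or in (B4) if the length is at least $2$. These three uses exclude each other.

Triangle payments and remote payments are called \emph{indirect}. The rules imply the following about a payment at a side $s$ of a polygon.
\begin{description}
\item[(P1)] For a direct payment, the bad segment prolongs $s$ beyond a neighbor $s'$. A tip lies behind $s'$, and a square or polygon lies behind $s$. The amount is $2$ if that cell is a square and the edge of $s'$ has four crossings. Otherwise it is at most $1$.
\item[(P2)] For an indirect payment, both neighbors of $s$ have overhang $2$ at $s$, and hence overhang $0$ at their other endpoints.
\item[(P3)] A triangle payment is either \emph{central}, meaning that $s$ has overhangs $(1,1)$, or there is a tip behind a neighbor of $s$.
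\item[(P4)] For a remote payment, we call the neighbor of $s$ on $e$ the \emph{cap}. Both squares of the trail have a tip behind their side on $e$. In particular, $s$ has overhang $0$ at the cap.
\end{description}

\subsection{Critical Pentagons}

A pentagon $P$ with sides $s_0,\dots,s_4$ is \emph{critical} if it makes remote payments at two consecutive sides, say $s_0$ and $s_1$. We refund $1$ for each of the two.

By (P2) and (P4), the caps are $s_4$ and $s_2$. Let $e$ and $d$ be their edges. The trail of $s_0$ crosses three edges $f_3,f_2,f_1$ in this order, which start at a common vertex and cross $e$ first. Likewise, the trail of $s_1$ crosses three edges $g_3,g_2,g_1$, which start at a common vertex and cross $d$ first. As $s_0\subset f_3$ and $s_1\subset g_3$,
\[
f_3\text{ crosses } e,g_3,g_2,g_1\qquad\text{and}\qquad g_3\text{ crosses } d,f_3,f_2,f_1,
\]
each in this order. The remote payment at $s_0$ went to the first segment of $f_2$. We describe its refund; the one for $s_1$ is symmetric.

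If $x(f_2)\le3$, then $f_2$ pays $1$. Its charge has not been used so far. Indeed, its first inner segment lies between two squares, which excludes (B4). An edge that pays in (B3) has no bad segment, by Observation~\ref{obs}(b). Moreover, $f_2$ does not pay for both of its ends, as a trail along $f_2$ would then join two tips.

If $x(f_2)=4$, let $\sigma$ be the trail that starts at the tip between $f_2$ and $f_3$. Its length $\ell$ is $1$, $2$, or $3$. Its far side $s$ has type $(3-\ell,3-\ell)$ and lies on $g_3$, $g_2$, or $g_1$, respectively. We take $1$ from $s$. The trail $\sigma$ serves only this refund, because the first inner segment of $f_3$ borders $P$, so that the first segment of $f_3$ does not use (B4). The crossings of $g_3$ with $f_2$ and $f_3$ are not extreme on $g_3$. Therefore
\begin{equation}\tag{$*$}
\text{the first two squares of $\sigma$ have no tip behind their sides on $f_2$ and $f_3$.}
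\end{equation}
In particular, $\sigma$ is not used in (B4). If $s$ belongs to a rich cell, then that cell is open or $s$ is a middle side with a positive overhang, so $s$ has an unused reserve. Otherwise a polygon $Q$ makes an \emph{extra payment} of $1$ at $s$. By $(*)$, it makes no other payment at $s$. There are two kinds of extra payments.
\begin{description}
\item[(P5)] If $\ell=1$, then $s$ and both its neighbors have overhangs $(1,1)$. The cell opposite to $Q$ is a pentagon at one endpoint of $s$, and a square at the other.
\item[(P6)] If $\ell=2$, then both neighbors of $s$ have overhang $2$ at $s$, and $s$ has overhang $1$ at one or both of its endpoints.
\end{description}

\subsection{Polygons}

The \emph{load} of a side of a polygon is the sum of the payments booked on it. A side is \emph{idle} if a tip or a rich cell lies behind it. This is the case whenever a neighbor has overhang $0$ at it. Idle sides have load $0$.

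A side with a triangle behind it has load at most $2$. So has a side with a polygon behind it, as it pays at most $1$ per endpoint. A side with a square behind it carries at most one direct payment, by Observation~\ref{obs}(c). Thus the load exceeds $2$ only if the side carries both a direct and a remote payment. We call such a side \emph{heavy}. Its load is at most $4$. By (P4) and Observation~\ref{obs}(c), the bad segment of the direct payment lies at the cap, so there is a tip behind the cap.

\begin{lemma}\label{lem:large}
A polygon with $t\ge6$ sides has total load at most $4t-16$.
\end{lemma}
\begin{proof}
Let $I$ be the number of idle sides. If $I\ge4$, the claim is clear. By (P2), an indirect payment at $s_i$ makes $s_{i-2}$ and $s_{i+2}$ idle. If $s_i$ is heavy, its cap is a third idle side.

So if $I\le1$, there are no indirect payments, and only the neighbors of an idle side can have load above $1$. The total is at most $t+1\le 4t-16$. If $I\ge2$ and no side is heavy, the total is at most $2(t-2)\le4t-16$.

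Finally, let $I=3$ and let $s_0$ be heavy with cap $s_{-1}$. The idle sides are $s_{-2},s_{-1},s_2$. A heavy side is next to two consecutive idle sides, so the only other candidate is $s_{-3}$. It can be heavy only if $s_{-5}=s_2$, that is, if $t=7$. The total is at most $12$ if $t=7$, and at most $2(t-3)+2\le 4t-16$ otherwise.
\end{proof}

A pentagon has charge $4$, or $6$ if it is critical. It may use two more sources.
\begin{description}
\item[(S1)] Let a side $s$ have overhangs $(0,0)$. The pentagon takes the charge $2$ of the edge of $s$ if no polygon lies behind $s$, or if both neighbors of $s$ have overhangs $(1,1)$.
\item[(S2)] Let a side have back type $(1,2)$ and a square behind it. Then its trail has length $1$ and its far side has type $(0,1)$. The pentagon takes $2$ from there.
\end{description}
No earlier rule uses these sources, since the edges with two crossings that were charged before have no polygon at their inner segment. Also, two pentagons do not compete in (S1). If a neighbor of $s$ in one of them has overhangs $(1,1)$, then its continuation, which is a neighbor of $s$ in the other, has overhangs $(2,0)$.

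\begin{lemma}\label{lem:pent}
Every pentagon can afford its total load.
\end{lemma}
\begin{proof}
Let the sides be $s_0,\dots,s_4$. In each case we assume that no earlier case applies.

\emph{Case 1: there is an extra payment of kind (P5).} Three consecutive sides have overhangs $(1,1)$, so every side has such a neighbor. Hence no side has a tip behind it, and there is no payment as in (P2) or (P6). So all payments are of kind (P5). They do not occur at all five sides, since the opposite cells at the five corners cannot alternate between pentagons and squares. The total is at most $4$.

\emph{Case 2: $s_0$ carries a central triangle payment or an extra payment of kind (P6).} Then $s_2$ and $s_3$ are idle. The sides $s_1$ and $s_4$ have overhangs $(2,0)$, and $s_0$ has no overhang $2$. So each of $s_1$ and $s_4$ carries at most one payment, which is direct and requires a tip behind $s_2$ or $s_3$, respectively. We may assume that both payments occur. Then $s_2$ and $s_3$ have overhang $0$ at their common endpoint.

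Suppose that $s_0$ has overhang $1$ at $s_1$ and that the load of $s_1$ exceeds $1$. By (P1), a square lies behind $s_1$, and $s_2$ has overhang $2$ at $s_1$. So (S2) covers the load of $s_1$. The same holds for $s_4$. The remaining total is at most $2+1+1$ for a triangle payment, and at most $1+1+2$ for an extra payment.

\emph{Case 3: $s_0$ carries an indirect payment.} By (P3) and (P4), we may assume that $s_4$ is the cap if the payment is remote, and that $s_4$ has a tip behind it otherwise. Then $s_2,s_3,s_4$ are idle. Any non-remote payment at $s_0$ implies a tip behind $s_4$. Any non-remote payment at $s_1$ implies a tip behind $s_2$, by (P1) and (P3). If both tips are present, then the idle side $s_3$ has overhangs $(0,0)$, and (S1) provides $2$.

If neither $s_0$ nor $s_1$ is heavy, or if one of them has load $0$, the total is at most $4$. If both are heavy, the total is at most $8$, the pentagon is critical, and both tips are present. In the remaining case exactly one of them is heavy, and the total is at most $6$. If the other carries a remote payment, the pentagon is critical. If not, both tips are present.

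\emph{Case 4: all payments are direct.} Each load is at most $2$, so we may assume that three sides have positive load. Each of them has a neighbor with a tip behind it. This forces exactly two sides with tips behind them, and they are not consecutive; call them $s_0$ and $s_2$. The total is at most $6$, and $s_1$ has overhangs $(0,0)$. As none of $s_1,s_3,s_4$ is idle, both $s_0$ and $s_2$ have overhangs $(1,1)$. So (S1) provides the missing $2$.
\end{proof}

By Lemmas~\ref{lem:large} and~\ref{lem:pent}, no charge remains negative. Hence $16(n-2)-2|X|\ge0$, and Theorem~\ref{thm:main} is proved.\qed

\section{Lower Bounds on the Crossing Number}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take a counterexample $G$ to one of the two inequalities with the least crossing number. We may assume that $G$ is connected, since joining two components by an edge neither changes the crossing number nor creates a $K_6$. Fix a drawing with $\crn(G)$ crossings. As is well known, any two of its edges share at most one point, so it has no lenses. It is $4$-plane, because deleting an edge with five or more crossings would give a counterexample with a smaller crossing number.

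Put $u=27/2$ for the first inequality and $u=14$ for the second, and let $\delta=(u-8)/2\le3$. Give each cell $c$ the charge $(5u-15)\kappa(c)-(2u-2)v(c)$, plus $3$ for each incidence with a crossing. By Lemma~\ref{lem:density}, the total is
\[
12|X|-(4u-4)m+(20u-60)(n-2).
\]
We obtain a contradiction by showing that it is non-negative. The small cells have these charges:
\[
\begin{array}{c|c|c|c|c}
\text{triangle}&\text{square}&\text{pentagon}&\text{tip}&\text{kite}\\\hline
-(5u-24)&12&5u&-(u+2\delta)&2u+4+2\delta
\end{array}
\]

We call all other cells \emph{ample}. They can afford $\delta$ per outer segment and $u+6$ per side. Indeed, a polygon with six sides has $10u-12$, a sector with three sides has $7u-8+2\delta$, and each further side adds $5u-12$. An open cell with $p$ segment incidences has $p\ge3$ and $v\ge2$, so its charge is at least $2\delta+(5u-12)(p-3)$. At least three of its segment incidences are not inner. If $p=3$, it has no side and at most two outer segments. If $p\ge4$, it can even afford $5u-24$ per side and $\delta+2$ per outer segment.

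\paragraph{Rules.}
Each rich cell sets aside $\delta$ at each of its outer segments, and passes it on if the other cell there is a tip. Each square sends $6$ along each of its two trails to the tip or triangle at an end, if there is one.

A tip with $\beta$ bad segments and a trail of length $\ell$ now lacks $u+\beta\delta-6\ell$. If this is positive, it takes this amount from the far side.

A triangle with a side of back type $(0,0)$ takes $5u-24$ from the open cell behind that side, and nothing from its other far sides. Every other triangle takes the following from the far side of each of its trails, where $\ell$ is the length:
\begin{itemize}
\item $u+4$ from an ample cell, and $u-6\ell$ from a pentagon;
\item $u$ from a kite if $\ell\ge1$;
\item $u+2$ from a kite if $\ell=0$, and also the $\delta$ set aside at the partner if the side has type $(0,1)$.
\end{itemize}

\paragraph{Kites.}
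Let a kite have the boundary $a,s,s',a'$. Apart from the amounts set aside, it has $u+2$ per side. This suffices unless a tip lies directly behind a side, say $s$. That tip asks for $u$, plus $\delta$ for each of its bad segments.

If its segment on the edge of $a$ is bad, then the other cell at $a$ lies behind a tip, and so is not a tip. Also, the crossing of $a$ is not extreme on the edge of $s$, so $a$ is not a partner. Hence the $\delta$ set aside at $a$ is available. If its segment on the edge of $s'$ is bad, then the cell behind $s'$ also lies behind a tip, and so is neither a tip nor a triangle. Then $s'$ pays at most $u$, and $2u+\delta\le2u+4$.

\paragraph{Pentagons.}
Suppose that a tip lies directly behind a side $s'$, and that it has a bad segment on the edge of the neighbor $s$. We book the corresponding $\delta$ on $s$ instead of $s'$. The cell opposite to the pentagon at this corner is a tip, and the cell behind that tip also lies behind $s$. So no tip or triangle lies directly behind $s$.

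If the trail of $s$ has length $1$ and ends in a tip, then the base of that tip has overhang $0$ at the edge of $s'$. So the outer segment of that tip on the edge of $s'$ is not bad. Thus each of the two bounding edges adds at most $\delta$, and the load of such a side is at most $u-6+2\delta=2u-14$. The same bound holds for a trail of positive length to a triangle. It also holds for a longer trail to a tip, where the load is at most $u-12+4\delta$. In summary,
\begin{equation}\tag{$**$}
\text{the load of a side is at most }
\begin{cases}
u&\text{always},\\
2u-14&\text{if a square lies behind it},\\
u-8&\text{if nothing is taken through its trail}.
\end{cases}
\end{equation}
In particular, no pentagon is negative.

\paragraph{Triangles.}
Consider a triangle with no side of back type $(0,0)$. Counting the squares, each of its trails yields at least $u$, so it needs a surplus of $2u-24\le4$. If $r_1=0$ and $r_2=1$, one trail provides this surplus. If $r_1=0$ and $r_2=2$, then $r_5=0$, and two trails provide at least $2$ each. So let all legs have length $1$. Then each trail ends in an ample cell or directly in a pentagon, and we may assume that three pentagons lie behind the triangle.

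Let $s_0,\dots,s_4$ be the sides of one of them, with the triangle behind $s_0$. Then $s_0$ has overhangs $(1,1)$, while $s_1$ and $s_4$ have overhang $2$ at $s_0$ and overhang $0$ at $s_2$ and $s_3$. It follows that the pentagon borders no second triangle of this kind, so it may hand over all it has left. No tip lies directly behind $s_1$ or $s_4$. If the trail of $s_1$ ends in a triangle, then it has length $0$, and the side of that triangle on the edge of $s_2$ has back type $(0,0)$. So that triangle takes nothing from the pentagon. The same holds for $s_4$.

Let $u=27/2$. By $(**)$, both $s_1$ and $s_4$ have load at most $u-\frac12$. So the three pentagons provide the required surplus of $3$.

Let $u=14$. If some side of one of the three pentagons has load at most $u-8$, we are done. Otherwise, in each of them, tips lie behind $s_2$ and $s_3$, and the trails of $s_1$ and $s_4$ have length $1$ and end in tips. Let $w_i$ be the vertex at the end of $\rho_i$, with indices modulo $6$. These tips show that the edge crossing $\rho_i$ joins $w_{i-1}$ to $w_{i+1}$. They also show that its only other crossings are with the edges that cross $\rho_{i-1}$ and $\rho_{i+1}$. So we have the nine diagonals of a hexagon $w_1\dots w_6$. They cross only each other and determine the triangle.

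For each $i$, the edges crossing $\rho_i$ and $\rho_{i+1}$ meet in a crossing from which outer segments lead to $w_i$ and $w_{i+1}$. The cell between these two segments is open. If one of these six cells has $p\ge4$, it has $2$ to spare at each of the two segments, which gives the surplus of $4$. Otherwise all $w_iw_{i+1}$ are edges, and $G$ contains $K_6$, which is excluded.

No charge remains negative, and Theorem~\ref{thm:lower} is proved.\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:cr}]
For the upper bounds, take a $k$-plane drawing of a simple graph with the fewest crossings. Suppose that it has a lens with no vertex or crossing inside, and choose an inclusion-minimal one. Every piece of an edge inside it joins interior points of its two boundary arcs, so these arcs are crossed equally often. As the graph is simple, at least one corner of the lens is a crossing. Exchanging the two arcs removes this crossing and keeps the drawing $k$-plane, a contradiction. So Theorem~\ref{thm:main} applies.

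For the lower bounds, we fill faces as in~\cite{Ack,PRTT,PT}. Let $F$ be a \emph{fullerene} on $n$ vertices: a $3$-connected cubic plane graph with $12$ pentagonal and $n/2-10$ hexagonal faces. Fullerenes exist for all even $n\ge24$~\cite{GM}, and they are cyclically $5$-edge-connected~\cite{Dos}. Hence $F$ has girth five, and any three pairwise adjacent faces share a vertex.

Adding all diagonals to all faces gives a simple $4$-planar graph $G_4$ with $6n-30$ edges, drawn with $60+15(n/2-10)=7.5n-90$ crossings. Omitting one long diagonal per hexagon gives a $3$-planar graph $G_3$ with $5.5n-20$ edges, drawn with $60+11(n/2-10)=5.5n-50$ crossings. These counts equal the two bounds of Theorem~\ref{thm:lower}. It remains to show that $G_3$ has no $K_6$.

Suppose that $W$ is the vertex set of a $K_6$. Any two vertices of $W$ share a face of $F$. If three of them have no common face, then the faces of the three pairs are pairwise adjacent. So these faces share a vertex $z$, and the three vertices are the neighbors of $z$. As $F$ has no $4$-cycle, each pair lies in at most one such triple.

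Choose two vertices of $W$ that are non-adjacent in $F$. They lie on a unique face $\Phi$, so at most one vertex $w\in W$ is not on $\Phi$. If $w$ exists, pick $y,y',y''\in W\setminus\{w\}$ with $y$ adjacent in $F$ to neither $y'$ nor $y''$. Then neither $\{w,y,y'\}$ nor $\{w,y,y''\}$ has a common face, a contradiction. So $W$ is the vertex set of a hexagonal face, which lacks a diagonal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lemma}]
We follow the usual argument; see~\cite{Ack,BFKP}. A crossing-minimal drawing of a simple graph on $n\ge3$ vertices has an edge with at least five crossings if $m>6(n-2)$~\cite{Ack}, and one with at least six crossings if $m>7(n-2)$~\cite{BFKP}.

Theorem~\ref{thm:lower} gives $\crn(G)\ge5m-22.5(n-2)$ for $m\le6(n-2)$, and deleting edges extends this to all $m$. In the same way, we then get $\crn(G)\ge6m-29.5(n-2)$. Thus $\crn(G)\ge6m-29.5n$ for all simple graphs.

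Apply this to the subdrawing of an optimal drawing that keeps each vertex independently with probability $p=59n/(8m)\le1$. Taking expectations gives $p^4\crn(G)\ge6p^2m-29.5pn=2p^2m$, which is the claim.
\end{proof}

\section{Discussion}

For $k=3$, the maximum number of crossings in a non-homotopic drawing and the maximum crossing number of a simple graph differ only by a constant. For $k=4$, we have determined the first quantity up to a constant, but not the second. Our drawings with $8n-32$ crossings have parallel edges, and for simple graphs our bounds leave a gap between $7.5n$ and $8n$.

\begin{question}\leavevmode
\begin{itemize}
\item Does every simple $4$-planar graph on $n$ vertices have crossing number at most $7.5n$?
\item How many crossings can a non-homotopic $5$-plane drawing on $n$ vertices have?
\end{itemize}
\end{question}

\begin{thebibliography}{99}
\bibitem{Ack} E.~Ackerman. On topological graphs with at most four crossings per edge. \emph{Comput. Geom.} 85:101574, 2019.
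\bibitem{AT} E.~Ackerman and G.~Tardos. On the maximum number of edges in quasi-planar graphs. \emph{J. Combin. Theory Ser. A} 114:563--571, 2007.
\bibitem{Bekos} M.~A.~Bekos et al. On $k$-planar graphs without short cycles. In \emph{Proc. Graph Drawing and Network Visualization (GD)}, 2024.
\bibitem{Bun} A.~B\"ungener. A simplified proof for the edge-density of 4-planar graphs. arXiv:2509.20999.
\bibitem{BFKP} A.~B\"ungener, J.~Franz, M.~Kaufmann, and M.~Pfister. A first view on the density of 5-planar graphs. arXiv:2505.24364, revised version.
\bibitem{BK} A.~B\"ungener and M.~Kaufmann. Improving the Crossing Lemma by characterizing dense 2-planar and 3-planar graphs. \emph{J. Graph Algorithms Appl.} 29(3):143--174. arXiv:2409.01733.
\bibitem{Dos} T.~Do\v{s}li\'c. Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages. \emph{J. Math. Chem.} 33:103--112, 2003.
\bibitem{GHRU} M.~Goetze, M.~Hoffmann, I.~Rutter, and T.~Ueckerdt. Crossing number of 3-plane drawings. arXiv:2503.08365. Journal version: Crossing number of simple 3-plane drawings. \emph{J. Graph Algorithms Appl.} 30(2):1--21, 2026.
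\bibitem{GM} B.~Gr\"unbaum and T.~S.~Motzkin. The number of hexagons and the simplicity of geodesics on certain polyhedra. \emph{Canad. J. Math.} 15:744--751, 1963.
\bibitem{Density} M.~Kaufmann, B.~Klemz, K.~Knorr, M.~M.~Reddy, F.~Schr\"oder, and T.~Ueckerdt. The Density Formula: One lemma to bound them all. arXiv:2311.06193.
\bibitem{PRTT} J.~Pach, R.~Radoi\v{c}i\'c, G.~Tardos, and G.~T\'oth. Improving the Crossing Lemma by finding more crossings in sparse graphs. \emph{Discrete Comput. Geom.} 36(4):527--552, 2006.
\bibitem{PT} J.~Pach and G.~T\'oth. Graphs drawn with few crossings per edge. \emph{Combinatorica} 17:427--439, 1997.
\end{thebibliography}

\end{document}
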